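# Gamma-Ray Spectra of Higgs-Portal Dark Matter Beyond Leading Order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gamma-ray constraints on sub-GeV Higgs-portal dark matter rest on a leading-order matching of the mediator onto mesons and photons. We go beyond leading order in three ways. First, we match the portal onto the three-flavor theory with next-to-next-to-leading QCD and two-loop electroweak corrections. Second, we obtain the two-photon amplitude in closed form at two loops in chiral perturbation theory. With estimates for two low-energy constants, the line branching fraction between 50 and 250 MeV has an uncertainty of 10–40% and lies about 30% above the best existing prediction. It is up to seven times smaller than the contact interaction alone would give. Third, we compute the effect of final-state interactions on the $\pi^+\pi^-\gamma$ channel at one loop. A low-energy theorem fixes its only new constant in terms of a gravitational form factor of the pion. Under an explicit assumption on direct emission, rescattering changes the photon spectrum per pion pair by at most about 1% up to 950 MeV.

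## 1 Introduction

Dark matter lighter than a GeV can be a thermal relic if it couples to a new light mediator. Its annihilation products would then appear in the MeV band, which several proposed telescopes aim to survey. Turning their data into cross-section limits requires the photon spectrum per annihilation, at energies where the strongly interacting particles are mesons.

Coogan, Morrison and Profumo [1,2] obtained such spectra for the Higgs and vector portals from leading-order chiral perturbation theory (ChPT), for center-of-mass energies below 500 MeV. The vector case has since been extended using $e^+e^-$ data [3], and their code underlies recent searches [4].

Three problems remain for the Higgs portal.

The first concerns the gamma-ray line. Write the effective photon coupling as $(\alpha/8\pi)\,C\,\varphi F_{\mu\nu}F^{\mu\nu}$, where $\varphi$ is the fractional shift of the Higgs expectation value. The contact term of Ref. [1] has $C=-5/3$. Leutwyler and Shifman [5] included the loops of light particles, and the most recent calculation, by Feruglio, Levati and Ziegler [6], confirms their one-loop result. Between the electron and muon thresholds that result is $C\simeq14/27$, which is what survives after the matter loops cancel the $W$ contribution of $-7$. Corrections of a few percent to the separate terms are therefore important.

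The second concerns the pion couplings. The dispersive calculations of the two-pion rate [7–9] are built on the lowest-order matching coefficients $2/9$ and $7/9$.

The third concerns final-state radiation. Ref. [1] stopped at 500 MeV because the effect of rescattering on $\pi\pi\gamma$ was unknown, and left that calculation open. We are not aware of a later treatment.

*In this work* we address all three. We build on Higgs low-energy theorems [10], on heavy-quark decoupling [11] as used for dark matter–nucleon scattering [12], and on methods developed for radiative kaon decays [13]. To our knowledge the new results are the photon coefficient $K$ in eq. (11), the two-loop line amplitude (17), the radiative amplitude (23), the low-energy theorem (22) and the bound (27). All numbers follow by direct evaluation of the displayed formulas.

Section 2 sets up the framework and derives the matching and the amplitudes. Section 3 gives the spectra and their effect on gamma-ray limits. Section 4 concludes.

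## 2 Theoretical Framework and Range of Validity

### 2.1 Microscopic model

The mediator $S$ couples to dark matter and to the Standard Model operator $H^\dagger H$. A slowly varying $S$ changes the Higgs mass parameter and nothing else. It therefore shifts $v\equiv(\sqrt2G_F)^{-1/2}$ at fixed dimensionless $\overline{\rm MS}$ couplings. We define $\varphi=\delta\ln v$ and $D=\partial/\partial\ln v$. The constant relating $\varphi$ to $S$ cancels in branching fractions.

Below the charm threshold the interaction is

$$
\mathcal L=\varphi\Big[-\xi\,\theta^\mu_\mu-\eta\sum_{q=u,d,s}m_q\bar qq-\kappa\sum_{\ell=e,\mu,\tau}m_\ell\bar\ell\ell+K\frac{\alpha}{8\pi}F_{\mu\nu}F^{\mu\nu}\Big].\tag{1}
$$

Here $\theta^\mu_\mu$ is the trace of the QCD energy-momentum tensor, including its electromagnetic anomaly. It generates a dilatation of the hadronic sector that leaves the Thomson coupling fixed, so its two-photon matrix element vanishes at zero momentum [5]. At leading order,

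$$
\xi=\tfrac29,\qquad\eta=\tfrac79,\qquad\kappa=1,\qquad K=-\tfrac{65}{27}.
$$

(The gluon coefficient printed in Ref. [1] would give $\xi=2/3$. It is three times the standard value; see eq. (3.17) of Ref. [14].)

Let $s$ be the squared invariant mass of the visible final state. Then $s=4m_\chi^2$ for annihilation through a heavy mediator, and $s=m_S^2$ for the decay of an on-shell mediator.

### 2.2 Low-energy degrees of freedom

At lowest order the hadronic part of eq. (1) is generated by

$$
\mathcal L_2=\frac{F^2}{4}\Big[e^{2\xi\varphi}\,{\rm Tr}\,D_\mu\Sigma D^\mu\Sigma^\dagger+e^{(4\xi+\eta)\varphi}\,{\rm Tr}(\chi\Sigma^\dagger+\Sigma\chi^\dagger)\Big],
$$

where $\Sigma$ is the Goldstone matrix, $\chi=2B_0M_q$ and $F=92.2$ MeV. Rescale the meson fields by $e^{-\xi\varphi}$ and integrate by parts. The coupling to a charged pair $P=\pi,K$ becomes $-\varphi\,G_P^0P^+P^-$, with no accompanying photon vertex, where

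$$
G_P^0(s)=\xi(s+2m_P^2)+\eta m_P^2 .\tag{2}
$$

We write $G(s)$ for the full form factor $\langle\pi^+\pi^-|\xi\theta^\mu_\mu+\eta\sum m_q\bar qq|0\rangle$.

For a particle of mass $m$, define

$$
\tau=\frac{s}{4m^2},\qquad f(s)=\arcsin^2\!\sqrt\tau,\qquad j(s)=\sqrt{1/\tau-1}\,\arcsin\sqrt\tau .
$$

Above threshold, $f=-\frac14(L-i\pi)^2$ and $j=\frac\beta2(L-i\pi)$, with $\beta=\sqrt{1-1/\tau}$ and $L=\ln\frac{1+\beta}{1-\beta}$. The subtracted bubble integral is $\bar J=(1-j)/8\pi^2$. The triangle integral, familiar from the charged-scalar loop in $H\to Z\gamma$, is

$$
\begin{aligned}
I(s,t)&=\int_0^1\!dy\int_0^{1-y}\!dw\,\frac{2yw}{m^2-yw\,s-y(1-y-w)\,t-i0}\\
&=-\frac1{s-t}+\frac{4m^2[f(s)-f(t)]+2t\,[j(s)-j(t)]}{(s-t)^2}.
\end{aligned}\tag{3}
$$

It satisfies $I(0,0)=1/12m^2$. Unlabeled loop functions refer to the pion, and $I(s)\equiv I(s,0)$.

### 2.3 Applicability

We work to first order in the portal coupling, in the isospin limit, and at lowest order in low-energy QED. The line amplitude is evaluated only below the two-pion threshold. There the chiral expansion is well behaved and no $\pi^0$ photons hide the line. The radiative amplitude is a one-loop result, intended for $\sqrt s\lesssim500$ MeV. Our statement at higher energies uses one further assumption, given in section 3.1.

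### 2.4 Matching

#### Heavy quarks

Let $a=\alpha_s/\pi$ and $u=-2\pi/\alpha(\mu)$, and let a dot denote $d/d\ln\mu$. With $n$ quark flavors, and leaving the leptons aside, the running is [11,15]

$$
\begin{aligned}
\dot a&=-2a^2\Big[\tfrac{33-2n}{12}+\tfrac{153-19n}{24}a+\tfrac1{128}\big(2857-\tfrac{5033}{9}n+\tfrac{325}{27}n^2\big)a^2\Big],\\
\gamma&\equiv\dot m/m=-2a-\tfrac{303-10n}{36}a^2,\\
b&\equiv\dot u=4\textstyle\sum_qe_q^2\,\big[1+a+\big(\tfrac{125}{48}-\tfrac{11}{72}n\big)a^2\big].
\end{aligned}\tag{4}
$$

Decouple a quark $Q$ at the scale $M=m_Q(M)$, and mark the quantities of the lower theory with primes. Then [11]

$$
a'=a+\tfrac{11}{72}a^3,\qquad m_q'=m_q[1+O(a^2)],\qquad u'=u-\tfrac{13}{6}e_Q^2\,a .\tag{5}
$$

Now vary $\ln M$, holding the other parameters of the upper theory fixed. In the lower theory this amounts to a dilatation $\tilde X$, an additional rescaling $\tilde Y$ of the light masses, and a shift $\tilde Z$ of $u'$. Differentiating eq. (5) along the moving threshold gives, to the order we need,

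$$
\begin{aligned}
(1-\tilde X)\,\dot a'&=\big(1+\tfrac{11}{24}a^2\big)\dot a,\\
\tilde X+(1-\tilde X)\gamma'+\tilde Y&=\gamma,\\
(1-\tilde X)\,b'+\tilde Z&=b-\tfrac{13}{6}e_Q^2\,\dot a .
\end{aligned}\tag{6}
$$

Since $d\ln M/d\ln m_Q(\mu)=1/(1-\gamma)$, we set $(X,Y,Z)=(\tilde X,\tilde Y,\tilde Z)/(1-\gamma)$. Dilatations pass unchanged through a threshold, so each quark induces the step

$$
(\xi,\eta,K)\to\big(\xi+\eta X,\ \eta(1+Y),\ K+\eta Z\big).\tag{7}
$$

Table 1 gives the solution of eq. (6).

| $Q$ | $a(M)$ | $X$ | $1+Y$ | $Z$ |
|---|---|---|---|---|
| $t$ | 0.0345 | $\frac2{23}+0.1295a+0.244a^2$ | $\frac{21}{23}-0.3034a-0.836a^2$ | $\frac{152}{69}-0.7196a-0.215a^2$ |
| $b$ | 0.0715 | $\frac2{25}+0.0968a+0.155a^2$ | $\frac{23}{25}-0.2568a-0.655a^2$ | $\frac45+0.3413a+0.656a^2$ |
| $c$ | 0.123 | $\frac2{27}+0.0720a+0.100a^2$ | $\frac{25}{27}-0.2202a-0.528a^2$ | $\frac{160}{81}-1.3882a-1.402a^2$ |

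*Table 1. Threshold coefficients, with couplings corresponding to $\alpha_s(M_Z)\simeq0.118$.*

The recursion starts from the $W$ loop, $(\xi,\eta,K)=(0,1,-7)$. After three steps it gives

$$
(\xi,\eta,K)_{\rm QCD}=(0.2392,\ 0.7215,\ -2.632).\tag{8}
$$

Keeping zero, one and two powers of $a$ in the table yields $K=-2.407$, $-2.609$ and $-2.632$. As a check, $Z-Xb'=4e_Q^2(1-a+\dots)$, the known QCD correction to a heavy-quark loop [10].

#### The electroweak scale

No new two-loop diagrams are needed here. A dimensionless parameter of the five-flavor theory has the form $p(\mu)=\mathcal P(g_i(\mu),v/\mu)$, where the $g_i$ are the dimensionless Standard Model couplings. Differentiating with respect to $\ln\mu$ gives

$$
Dp=\sum_i\dot g_i\,\frac{\partial\mathcal P}{\partial g_i}-\dot p .\tag{9}
$$

Two-loop running and one-loop thresholds thus determine $Dp$ at two loops.

Let $g_1$ be the hypercharge coupling and $g_2$ the weak coupling. The one-loop thresholds are

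$$
u_5=-\frac{8\pi^2}{g_1^2}-\frac{8\pi^2}{g_2^2}-7\ln\frac{g_2v}{\mu}+\frac{16}9\ln\frac{y_tv}{\mu}+{\rm const},
$$

$$
-\frac{2\pi}{\alpha_s^{(5)}}=-\frac{8\pi^2}{g_s^2}+\frac23\ln\frac{y_tv}\mu+{\rm const}.
$$

We insert the Standard Model beta functions [16] and drop the $g_s^2$ terms, which eq. (8) already contains. At one loop, $16\pi^2\dot g_2/g_2=-\frac{19}6g_2^2$ and

$$
16\pi^2\,\dot y_t/y_t=T\equiv\tfrac92y_t^2-\tfrac94g_2^2-\tfrac{17}{12}g_1^2 .
$$

Write $Du_5=-\frac{47}9+\delta_\gamma$, $\;D(-2\pi/\alpha_s^{(5)})=\frac23+\delta_g$ and $D\ln m_f=1+\delta_f$. Equation (9) gives

$$
\begin{aligned}
16\pi^2\delta_\gamma&=\big[\tfrac{113}9g_1^2+\tfrac{31}3g_2^2-\tfrac{13}3y_t^2\big]+\tfrac{133}6g_2^2+\tfrac{16}9T-\tfrac{464}{27}e^2,\\
16\pi^2\delta_g&=\big[\tfrac{11}6g_1^2+\tfrac92g_2^2-2y_t^2\big]+\tfrac23T-\tfrac{22}9e^2,\\
16\pi^2\delta_f&=3y_t^2-\tfrac94g_2^2-c_fg_1^2+6e_f^2e^2 .
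\end{aligned}\tag{10}
$$

The brackets are the two-loop gauge beta functions, and the $e^2$ terms subtract the QED running of the lower theory. The coefficient $c_f$ is $\frac{15}4$ for leptons, $\frac{17}{12}$ for up-type quarks and $\frac5{12}$ for down-type quarks. The bottom quark has an extra term $-\frac32y_t^2$.

The $y_t^2$ terms can be tested against diagrammatic two-loop calculations. Put $x_t=y_t^2/32\pi^2$, and divide by the lepton coupling to remove the normalization of the scalar field.

- For photons, eq. (10) gives $-\frac{47}9+\frac{116}3x_t$. Ref. [17] found $-\frac{47}9+\frac{367}{18}x_t$, which must be divided by the known lepton factor $1+\frac72x_t$ [10]. The results agree.
- For gluons, eq. (10) gives the relative factor $1-3x_t$. This agrees with $(1+\frac12x_t)/(1+\frac72x_t)$ from Ref. [18].

At $\mu=173$ GeV we use $g_1=0.358$, $g_2=0.648$ and $y_t=0.937$ [16]. Then $\delta_\gamma=0.094$, $\delta_g=0.0127$, $\delta_\ell=0.0114$, $\delta_b=0.0024$, and $\delta_q\simeq0.011$ for the lighter quarks. Passing these shifts through the bottom and charm thresholds at lowest order gives

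$$
\begin{aligned}
\delta\xi&=\tfrac19\big[\delta_g+\tfrac23(\delta_b+\delta_c)\big]=0.0024,\qquad \delta\eta=\delta_q-\delta\xi=0.009,\\
\delta K&=\delta_\gamma+\tfrac49\delta_b+\tfrac{16}9\delta_c+\tfrac83\delta\xi=0.121 .
\end{aligned}
$$

The coefficients of eq. (1) are therefore

$$
\boxed{\xi=0.242,\qquad\eta=0.730,\qquad\kappa=1.011,\qquad K=-2.51\pm0.04.}\tag{11}
$$

The error is a truncation estimate. It combines the last QCD term, 20% of the electroweak shift, and 0.01 each for low-energy QED and charm power corrections.

### 2.5 Amplitudes

#### $S\to\gamma\gamma$

The full photon coupling is

$$
C(s)=K+\kappa\sum_\ell\frac{2[\tau_\ell+(\tau_\ell-1)f_\ell(s)]}{\tau_\ell^2}+C_{\rm had}(s).\tag{12}
$$

At $s=0$ the trace does not contribute, so

$$
C_{\rm had}(0)=\eta\,\sigma_\gamma,\qquad\sigma_\gamma=-8\pi^2\sum_qm_q\frac{\partial\Pi(0)}{\partial m_q}.\tag{13}
$$

Here $\Pi$ is the hadronic contribution to $1/e^2$, and the derivative is taken at fixed $\Lambda_{\rm QCD}$. This relation holds to all orders in the strong interaction.

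In terms of the two-loop correlators in eqs. (19) and (20) of Ref. [19], $\Pi=\frac12\Pi_{V\pi}+\frac16\Pi_{V\eta}$. Up to a mass-independent constant,

$$
\Pi(0)=\sum_{P=\pi,K}\Big[\frac{(L_9^r+L_{10}^r)m_P^2}{2\pi^2F^2}-\frac1{48\pi^2}\Big]\ln\frac{m_P^2}{\mu^2}-16\,\mathcal C,
$$

where $\mathcal C=(m_\pi^2+\frac13m_\eta^2)C_{61}^r+\frac43(m_\pi^2+2m_K^2)C_{62}^r$. Differentiation gives

$$
\sigma_\gamma=\sum_{P=\pi,K}\Big[\frac{k_P}6-\frac{4(L_9^r+L_{10}^r)}{F^2}m_P^2\Big(1+\ln\frac{m_P^2}{\mu^2}\Big)\Big]+128\pi^2\mathcal C,\tag{14}
$$

with $k_P=\sum_q\partial\ln m_P^2/\partial\ln m_q$. At one loop $k_P=1$ and $\sigma_\gamma=1/3$.

The dependence on $s$ follows from unitarity. In two-flavor ChPT through two loops, the only singularity of $C_{\rm had}$ is the two-pion cut. Normalize the isoscalar $S$-wave amplitude $h$ for $\pi\pi\to\gamma\gamma$ so that ${\rm Im}\,C_{\rm had}=\beta\,G^*h$. The known tree and one-loop terms [20] then read

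$$
\beta h_0=2\,{\rm Im}\,I,\qquad h_1=2t_0I+\frac{\bar l_6-\bar l_5}{48\pi F^2},\qquad t_0=\frac{2s-m_\pi^2}{32\pi F^2}.\tag{15}
$$

Split $G=G_0+G_1$ into its tree and one-loop parts. Unitarity gives ${\rm Im}\,G_1=\beta t_0G_0$. The one-loop discontinuity of $C_{\rm had}$ is $2\,{\rm Im}(G_0I)$. Using ${\rm Im}\,\bar J=\beta/16\pi$, the two-loop discontinuity is

$$
\begin{aligned}
\beta(G_1^*h_0+G_0h_1)&=2G_1^*\,{\rm Im}\,I+2I\,{\rm Im}\,G_1+\frac{\bar l_6-\bar l_5}{3F^2}G_0\,{\rm Im}\,\bar J\\
&={\rm Im}\Big[2G_1I+\frac{\bar l_6-\bar l_5}{3F^2}G_0\bar J\Big].
\end{aligned}\tag{16}
$$

The two-loop amplitude therefore differs from the last bracket by an entire function. Chiral power counting restricts that function to a polynomial of first degree, and eq. (13) fixes its constant term. To two-loop accuracy,

$$
\boxed{C_{\rm had}(s)=\eta\sigma_\gamma+2\big[G(s)I(s)-G(0)I(0)\big]+\frac{\bar l_6-\bar l_5}{3F^2}G(s)\bar J(s)+c\,s.}\tag{17}
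$$

The low-energy constant $c$ represents heavier intermediate states. The kaon loop $2G_K^0I_K$ contributes $[\xi/6+(2\xi+\eta)/45]/m_K^2=0.28\ {\rm GeV}^{-2}$ to it. With leading-order inputs and the kaon loop left unexpanded, eq. (12) reproduces eq. (4.2) of Ref. [6], whose normalization is $C/2$.

#### $S\to\pi^+\pi^-\gamma$

Let $p_\pm$ be the pion momenta, $k$ and $\epsilon$ the photon momentum and polarization, and $t=(p_++p_-)^2$. Parity and gauge invariance allow a single structure,

$$
\mathcal K=(p_+\!\cdot\epsilon^*)(p_-\!\cdot k)-(p_-\!\cdot\epsilon^*)(p_+\!\cdot k).
$$

The residues of the pion poles are fixed by $G(s)$ and the pion charge, as in Low's theorem [21]. To all orders in QCD the matrix element is thus

$$
\mathcal M=e\,\mathcal K\Big[\frac{G(s)}{(p_+\!\cdot k)(p_-\!\cdot k)}+E\Big],\tag{18}
$$

where the direct-emission amplitude $E$ has no pion poles.

We compute $E$ at one loop in the field basis of eq. (2). By the rescaling used there, a coupling of $\varphi$ to $\pi^+\pi^-$ or to $|D_\mu\pi^+|^2$ produces only the pole term. The loop graphs fall into three classes.

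1. *The loop begins and ends on one vertex.* It cannot emit a real photon, because the induced current is proportional to $\partial_\nu F^{\nu\mu}$. It only renormalizes operators with at most two derivatives.
2. *The loop joins the vertex (2) to a four-meson vertex through a $C$-even bilinear.* Furry's theorem forbids emission from the loop. These graphs build the one-loop $G(s)$ in the pole term.
3. *The same, through a $C$-odd bilinear.* The four-meson vertex is then a product of two currents, and the photon must attach to the loop. The loop is proportional to $(k\cdot p\,\epsilon^{*\mu}-\epsilon^*\!\cdot p\,k^\mu)I_P(s,t)$, with $p=p_++p_-$. Contracting with $(p_+-p_-)_\mu$ gives $2\mathcal K I_P$.

Only the third class contributes to $E$. Its normalization follows from the discontinuity in $t$, taken at $s<4m_\pi^2$.

In the pion-pair frame $p_\pm\cdot k=(s-t)(1\mp\beta_tz)/4$, where $z$ is the cosine of the angle between the $\pi^+$ and the photon. The $P$-wave projection $\frac34\int dz\,(1-z^2)$ of the pole term is

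$$
\frac{24\,G_\pi^0}{\beta_t^2(s-t)^2}\Big[1-\frac{(1-\beta_t^2)L_t}{2\beta_t}\Big].
$$

Multiplying by $\beta_t$ and by the tree-level $P$-wave scattering amplitude $t\beta_t^2/96\pi F^2$ gives

$$
{\rm Im}_tE=\frac{G_\pi^0}{4\pi F^2}\,\frac{t\beta_t-2m_\pi^2L_t}{(s-t)^2}=\frac{G_\pi^0}{4\pi^2F^2}\,{\rm Im}_tI_\pi .\tag{19}
$$

The current-current vertex for $K^+K^-\to\pi^+\pi^-$ is half as strong as the pionic one. Hence

$$
E=\frac{G_\pi^0I_\pi+\frac12G_K^0I_K}{4\pi^2F^2}+E_0 ,\tag{20}
$$

where power counting makes the local term $E_0$ a constant. It has no part proportional to $\eta$, because an operator with a quark mass, a field strength and two derivatives first appears at $O(p^6)$.

To find the part proportional to $\xi$, consider invariants far below $4m_\pi^2$. There the two-pion matrix elements of $\theta^{\mu\nu}$ derive from a local, generally covariant action. After using the pion equation of motion, the terms that can supplement scalar QED are as follows.

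- Curvature-free terms linear in the field strength are proportional to $\nabla_\mu F^{\mu\nu}$, and drop out for a real photon.
- The Ricci scalar times $\pi^+\pi^-$ or $|D_\mu\pi^+|^2$ produces only pole terms.
- Terms containing both a curvature and a field strength, or further derivatives of the curvature, carry extra powers of the mediator momentum. Their contribution to $E$ vanishes with that momentum.
- The remaining term is the Einstein tensor contracted with the scalar-QED stress tensor $T^{\mu\nu}$.

The last term adds to $\theta^{\mu\nu}$ the identically conserved tensor

$$
-A'\big[\Box T^{\mu\nu}-\partial^\mu\partial_\alpha T^{\alpha\nu}-\partial^\nu\partial_\alpha T^{\alpha\mu}+g^{\mu\nu}\partial_\alpha\partial_\beta T^{\alpha\beta}\big].\tag{21}
$$

Without a photon it multiplies the matrix element of $T^{\mu\nu}$ by $1+A'q^2$. So $A'$ is the slope at $q^2=0$ of the pion's spin-two gravitational form factor.

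The trace of eq. (21) is $-A'[\Box T^\mu_\mu+2\partial_\alpha\partial_\beta T^{\alpha\beta}]$. The first piece gives pole terms. By the Lorentz force law $\partial_\alpha T^{\alpha\beta}=F^{\beta\lambda}J_\lambda$, the second equals $-2A'F^{\beta\lambda}\partial_\beta J_\lambda$ for a real photon. The matrix element of $F^{\beta\lambda}\partial_\beta J_\lambda$ is $-2e\mathcal K$. The direct emission generated by the trace therefore obeys

$$
E_\theta\big|_{\text{zero momentum}}=4A'.\tag{22}
$$

This argument does not use the chiral expansion.

At zero momentum the loops in eq. (20) give $\xi(\frac16+\frac1{12})/4\pi^2F^2$ for the trace. Equation (22) then fixes $E_0$, and we obtain

$$
\boxed{E(s,t)=4\xi A'+\frac1{4\pi^2F^2}\Big[G_\pi^0(s)I_\pi(s,t)+\tfrac12G_K^0(s)I_K(s,t)-\frac\xi4\Big].}\tag{23}
$$

The sign and size of the loop term can be checked independently. A heavy kaon contributes $\rho=-\ln m_K^2/192\pi^2F^2$ to the slope of the pion charge form factor, through the operator $-\rho F^{\beta\lambda}\partial_\beta J_\lambda$. Varying the kaon mass gives $E=-2\delta\rho=\eta/96\pi^2F^2$. This is the corresponding term of eq. (23) at zero momentum.

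## 3 Searching for the Higgs Portal with Gamma-Ray Telescopes

### 3.1 Gamma-ray spectra

The relative rates are

$$
\frac{\Gamma_{\gamma\gamma}}{\Gamma_{\ell\ell}}=\frac{\alpha^2s\,|C|^2}{32\pi^2\kappa^2m_\ell^2\beta_\ell^3},\qquad
\frac{\Gamma_{\pi\pi}}{\Gamma_{\mu\mu}}=\frac{3\beta_\pi|G|^2}{4\kappa^2s\,m_\mu^2\beta_\mu^3}.\tag{24}
$$

Let $x=2E_\gamma/\sqrt s$, so that $t=s(1-x)$. Squaring eq. (18) and dividing by the two-body rate gives the radiation spectrum per $\pi^+\pi^-$ event:

$$
\frac{dN}{dx}=\frac{2\alpha}\pi\,\frac{1-x}x\,\frac{\beta_t^3}{\beta_s}\int_{-1}^1\!dz\,\frac{(1-z^2)\,|1+\Delta|^2}{(1-\beta_t^2z^2)^2},\qquad
\Delta=\frac EG\,\frac{s^2x^2}{16}(1-\beta_t^2z^2).\tag{25}
$$

Setting $\Delta=0$ gives the point-like spectrum. The strong $S$-wave enhancement contained in $G$ cancels from the pole term, and the remaining correction begins at $x^2$.

This lets us bound the effect of rescattering on the total spectrum. Let $r$ be the maximum of $s^2|E/G|/16$ over the Dalitz plot. Since $1-z^2\le1-\beta_t^2z^2$, the departure from the point-like spectrum obeys

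$$
\Big|\delta\frac{dN}{dx}\Big|\le\frac{2\alpha}{\pi\beta_s}(1-x)\Big(4rx+\frac43r^2x^3\Big).\tag{26}
$$

By isospin, each $\pi^+\pi^-$ event is accompanied on average by half a $\pi^0\pi^0$ event. Its decay photons form a box of height $2/\beta_s$ on $|2x-1|\le\beta_s$. The radiation spectrum ends at $x=\beta_s^2$, which is below the upper edge of the box.

Inside the box we use $x(1-x)\le\frac14$ and $x^3(1-x)\le\frac{27}{256}$. Below the box we use $|\Delta|\le\varepsilon\equiv r(1-\beta_s)^2/4$. All other photon sources add positively, so

$$
\frac{|\delta\,dN/dx|}{(dN/dx)_{\rm total}}\le
\begin{cases}\dfrac\alpha\pi\Big(r+\dfrac{9r^2}{64}\Big)&\text{inside the box},\\[2mm]2\varepsilon+\varepsilon^2&\text{below the box}.\end{cases}\tag{27}
$$

The denominator is the total spectrum computed with point-like radiation. The inequality holds to all orders in the strong interaction.

To evaluate eq. (23) we take the tensor-dominance value $A'\simeq m_{f_2}^{-2}=0.62\ {\rm GeV}^{-2}$ [22]. At $\sqrt s=500$ MeV, $|E/G_\pi^0|$ is about $4\ {\rm GeV}^{-4}$ at the soft end of the spectrum and $10\ {\rm GeV}^{-4}$ at the hard end. Extrapolated to 950 MeV, the two values are about $7$ and $1.5\ {\rm GeV}^{-4}$.

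For $500\le\sqrt s\le950$ MeV we *assume* $|E/G|\le60\ {\rm GeV}^{-4}$. This allows an enhancement by a factor of six or more, comparable to that of the pion charge form factor at the $\rho$ peak. Then $r\le3.1$ and $\varepsilon\le0.002$. Equation (27) limits the change to 1.1% inside the box and 0.4% below it.

### 3.2 Hadronic inputs

At $\mu=0.77$ GeV we use $L_9^r+L_{10}^r=2.5\times10^{-3}$ and $C_{61}^r=(1.5\pm0.2)\times10^{-3}\ {\rm GeV}^{-2}$ [23]. We set $k_P=1\pm0.1$.

The constant $C_{62}^r$ is suppressed at large $N_c$, and we know of no separate determination. It controls the response of the isovector correlator to the strange sea quark. In the normalization of eq. (13) this response is about $0.07+590\ {\rm GeV}^2\,C_{62}^r$. We take $C_{62}^r=(0\pm1.5)\times10^{-4}\ {\rm GeV}^{-2}$, which covers responses from zero to the heavy-flavor value $4/29$. This range is an estimate. Allowing a further $0.07$ for higher chiral orders, eq. (14) gives

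$$
\sigma_\gamma=0.33+0.02+0.23=0.58\pm0.15 .\tag{28}
$$

The three terms are the one-loop value, the two-loop logarithms and the $C_{61}^r$ contribution.

Below threshold we use the single-channel form factors of Ref. [8], with the Omnès function expanded to one loop:

$$
G=\big[(0.9\,\xi+d_F\eta)s+(2\xi+\eta)m_\pi^2\big]\Big[1+\frac{\langle r^2\rangle_S}6s+\frac{2s-m_\pi^2}{2F^2}\bar J+\frac s{192\pi^2F^2}\Big].
$$

The inputs are $d_F=0.09$ [7], $\langle r^2\rangle_S=0.61\ {\rm fm}^2$ [8] and $\bar l_6-\bar l_5=3.0$ [24]. Our second estimate is $c=(0.3\pm1)\ {\rm GeV}^{-2}$, the kaon-loop value with an uncertainty of natural size.

### 3.3 Results

For $m_e\ll\sqrt s\ll m_\mu$ the photon coupling is

$$
C=\underbrace{0.52}_{\text{one loop}}\ \underbrace{-\,0.24}_{\text{QCD}}\ \underbrace{+\,0.15}_{\text{electroweak}}\ \underbrace{+\,0.18}_{\text{chiral}}=0.61\pm0.12 .\tag{29}
$$

Each correction is between roughly 30% and 45% of the one-loop amplitude, so all three must be included together. The QCD correction alone would lower the line rate by a factor of 3.5.

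Table 2 shows the dependence on energy.

| $\sqrt s$ (MeV) | $C_{\rm had}$ | $C$ | $B_{\gamma\gamma}$, this work | One loop [5,6] | Contact term [1] |
|---|---|---|---|---|---|
| 50 | 0.44 | 0.63 | $(6.2\pm2.3)\times10^{-4}$ | $4.5\times10^{-4}$ | $4.5\times10^{-3}$ |
| 100 | 0.48 | 0.74 | $(3.4\pm1.1)\times10^{-3}$ | $2.5\times10^{-3}$ | $1.8\times10^{-2}$ |
| 150 | 0.56 | 0.95 | $(1.25\pm0.31)\times10^{-2}$ | $0.95\times10^{-2}$ | $3.9\times10^{-2}$ |
| 200 | 0.72 | 1.41 | $(4.8\pm0.8)\times10^{-2}$ | $3.7\times10^{-2}$ | $6.7\times10^{-2}$ |
| 250 | 1.13 | $2.28+0.77i$ | $(3.5\pm0.4)\times10^{-5}$ | $2.7\times10^{-5}$ | $1.7\times10^{-5}$ |

*Table 2. The two-photon branching fraction. The uncertainty on ${\rm Re}\,C$ is 0.12–0.13, from $\sigma_\gamma$, $K$ and $c$ in quadrature. The last column evaluates the photon operator of Ref. [1] at tree level.*

The binned limits and projected sensitivities of Ref. [1] are inversely proportional to the signal normalization. A limit driven by the two-photon channel therefore rescales as

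$$
\langle\sigma v\rangle_{\rm lim}\to\langle\sigma v\rangle_{\rm lim}\;B_{\gamma\gamma}^{\rm old}/B_{\gamma\gamma}.\tag{30}
$$

This applies to the line from direct annihilation, and to the box from the decay of boosted mediators.

Limits based on the contact term alone are multiplied by $7.2$, $5.2$, $3.1$, $1.4$ and $0.49$ at the five energies of Table 2. They are too strong at the first four energies and too weak at the last. Limits based on the one-loop amplitude are multiplied by about $0.75$ throughout. That shift is comparable to our uncertainty at low mass and about twice the uncertainty at 250 MeV.

Above the pion threshold, the dispersive form factors of Refs. [7–9] should be combined using eq. (11). This raises the weight of the trace by 9% in amplitude. Under the assumption of section 3.1, the point-like spectra per pion pair can then be used up to $\sqrt s=950$ MeV. For direct annihilation this moves the upper end of the controlled mass range from $m_\chi=250$ MeV to 475 MeV. The uncertainty in $G$ enters only through the division between pions and muons. By eq. (24), it does so with a suppression factor $1-B_{\pi\pi}$.

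## 4 Conclusions

We have carried the photon spectrum of Higgs-portal dark matter beyond leading order. The matching (11) includes second-order QCD and two-loop electroweak corrections. The line amplitude (17) holds through two chiral loops. The amplitude (23) supplies, at one loop, the final-state interactions in $\pi^+\pi^-\gamma$ that Ref. [1] left open.

The line is about 30% stronger than the one-loop prediction, and up to seven times weaker than the contact approximation. Rescattering in the radiative channel has little effect on the observable spectrum, because hard radiation lies beneath the much brighter $\pi^0$ box.

The numerical errors on the line depend on estimated ranges for $C_{62}^r$ and $c$. The extension beyond 500 MeV is conditional on the stated bound on $E/G$, and it neglects four-pion states. We have given the rescaling of line-driven limits but have not reanalyzed telescope data. The largest uncertainty is $\sigma_\gamma$, a quark-mass derivative of the vacuum polarization that lattice calculations of the running of $\alpha$ [25] could determine directly.

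## References

[1] A. Coogan, L. Morrison, S. Profumo, arXiv:2104.06168.

[2] A. Coogan, L. Morrison, S. Profumo, arXiv:1907.11846.

[3] A. Coogan, L. Morrison, T. Plehn, S. Profumo, P. Reimitz, arXiv:2207.07634.

[4] M. Cirelli, A. Kar, H. Shaikh, arXiv:2508.03819.

[5] H. Leutwyler, M. Shifman, Phys. Lett. B 221 (1989) 384.

[6] F. Feruglio, G. Levati, R. Ziegler, arXiv:2512.20695.

[7] J. Donoghue, J. Gasser, H. Leutwyler, Nucl. Phys. B 343 (1990) 341.

[8] A. Monin, A. Boyarsky, O. Ruchayskiy, arXiv:1806.07759.

[9] M. Winkler, arXiv:1809.01876; P. Blackstone, J. Tarrús Castellà, E. Passemar, J. Zupan, arXiv:2407.13587.

[10] B. Kniehl, M. Spira, hep-ph/9505225, and references therein.

[11] K. Chetyrkin, B. Kniehl, M. Steinhauser, hep-ph/9708255.

[12] R. Hill, M. Solon, arXiv:1409.8290.

[13] J. Kambor, B. Holstein, Phys. Rev. D 49 (1994) 2346; G. D'Ambrosio, G. Isidori, Z. Phys. C 65 (1995) 649.

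[14] C. Delaunay, T. Kitahara, Y. Soreq, J. Zupan, arXiv:2501.16477.

[15] J. Erler, hep-ph/9803453.

[16] D. Buttazzo et al., arXiv:1307.3536.

[17] F. Fugel, B. Kniehl, M. Steinhauser, hep-ph/0405232.

[18] A. Djouadi, P. Gambino, hep-ph/9406432.

[19] G. Amorós, J. Bijnens, P. Talavera, hep-ph/9907264.

[20] J. Bijnens, F. Cornet, Nucl. Phys. B 296 (1988) 557; J. Donoghue, B. Holstein, Y. Lin, Phys. Rev. D 37 (1988) 2423.

[21] F. Low, Phys. Rev. 110 (1958) 974.

[22] J. Donoghue, H. Leutwyler, Z. Phys. C 52 (1991) 343.

[23] M. Golterman, K. Maltman, S. Peris, arXiv:1402.1043; P. Boyle et al., arXiv:1403.6729.

[24] J. Gasser, M. Ivanov, M. Sainio, hep-ph/0602234.

[25] A. Conigli et al., arXiv:2511.01623.
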